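\documentclass[english]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fb}{\bar f}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Cartesian squares of staircase transformations]{The Cartesian square of the classical staircase transformation is not loosely Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Cartesian squares of staircase transformations, the rank one maps built by cutting each tower into $r_n$ columns and placing $i$ spacers above the $i$-th column. If $r_n\to\infty$ and $r_{n+1}/r_n=1+O(n^{-\kappa})$ for some $\kappa>0$, we prove that $T\times T$ is not \emph{loosely Bernoulli}, that is, not Kakutani equivalent to an irrational rotation. The result covers the classical staircase of Smorodinsky and Adams, and it extends to polynomial staircases and to all products $T^a\times T^b$ with $a,b\geq1$. Kanigowski and de la Rue had obtained non loosely Bernoulli products of two \emph{different} staircases, with doubly exponential and well separated heights. We also construct a staircase with $r_n\to\infty$ whose square \emph{is} loosely Bernoulli, so the growth assumption cannot be dropped. For the main result, we write the relative position of two matched orbits as a sum over the stages of the construction and control it by martingale estimates which are uniform in the matching.
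\end{abstract}

\maketitle

\section{introduction and results}

This paper shows that the Cartesian square of the classical staircase transformation is not loosely Bernoulli (Theorem \ref{thm:main}). We begin by recalling this property and the distance through which it is defined. In Section \ref{sub:history} we introduce staircases and review what is known about Cartesian products. The results are stated in Section \ref{sub:results}, and Section \ref{sub:tools} explains the method and the plan.

\subsection{Kakutani equivalence and the $\fb$ distance.}

Two ergodic probability preserving transformations are \emph{Kakutani equivalent} if they have isomorphic induced maps. The simplest equivalence class is that of irrational rotations, and it can be recognized as follows.

Let $U$ preserve a probability measure and let $\cP$ be a finite partition. The \emph{name} of length $N$ of a point $z$ is the sequence of atoms containing $z,Uz,\dots,U^{N-1}z$. A \emph{matching} of two such names is an increasing bijection between two subsets of $\{0,\dots,N-1\}$ which pairs equal symbols. One sets
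\[
\fb_N(z,z'):=1-\frac1N\max\{\text{number of pairs in a matching of the names of $z$ and $z'$}\}.
\]
This is a pseudometric. By the work of Feldman, Katok and Ornstein--Rudolph--Weiss \cite{Fe,Ka,ORW}, an ergodic aperiodic $U$ is Kakutani equivalent to an irrational rotation if and only if
\begin{equation}\label{eq:LB}
\lim_{N\to\infty}\iint\fb_N(z,z')\,dz\,dz'=0\qquad\text{for every finite partition }\cP.
\end{equation}
A transformation of zero entropy with this property is called \emph{loosely Bernoulli} (or standard, or loosely Kronecker). All transformations in this paper have zero entropy. The property passes to factors, and every rank one transformation has it \cite{ORW}.

\subsection{Cartesian products and staircase transformations.}\label{sub:history}

The loosely Bernoulli class is not closed under products. Ornstein, Rudolph and Weiss \cite{ORW} used random spacers to build a rank one map whose square is not loosely Bernoulli. Ratner \cite{Ra} proved that the square of the horocycle flow is not loosely Bernoulli. This has been extended to other unipotent flows \cite{KVW,LW} and to products of Kochergin flows with different exponents \cite{KW}. In the opposite direction, Gerber \cite{Ge} modified an example of Katok to obtain a mixing map with loosely Bernoulli square. Smooth maps with loosely Bernoulli square appear in \cite{GK,Tr}.

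Fix an integer $d\geq1$ and integers $r_n\geq2$, $n\geq 1$, called the \emph{cuts}. Let $\cT_0$ be an interval, viewed as a tower of height $h_0=1$. To form $\cT_n$, cut $\cT_{n-1}$ into $r_n$ columns of equal width, which we call \emph{copies} of $\cT_{n-1}$. Put $i^d$ spacers above the copy number $i$, for $0\leq i<r_n$, and stack the columns in this order. The heights satisfy
\[
h_n=r_nh_{n-1}+\sum_{0\le i<r_n}i^d .
\]
We assume that the total measure is finite and normalize it. Moving one level up defines a transformation $T$ of a probability space $(X,\mu)$, the \emph{staircase of degree $d$}. For $d=1$ one speaks simply of a staircase. The \emph{classical staircase} has $d=1$ and $r_n=n+1$. Adams \cite{Ad} proved that it is mixing, as conjectured by Smorodinsky; for higher degrees see \cite{CS}.

Kanigowski and de la Rue \cite{KdlR} pointed out that loose Bernoulliness was not known for products of staircases, and they obtained the first result on the problem. They consider two staircases whose cuts lie between two fixed positive powers of the heights. They assume that the two sequences of heights \emph{alternate}: each height is separated from the heights of the other transformation by a polynomial gap. Then they show that the product is not loosely Bernoulli. The first assumption excludes the classical staircase, and the second excludes all Cartesian squares. As far as we know, the question was open for the square of every staircase with $r_n\to\infty$.

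\subsection{Main results and comments.}\label{sub:results}

Let $\cP_n$ be the partition of $X$ into the levels of $\cT_n$ and the complement of $\cT_n$. We write $\fb^{\,n}_N$ for the distance associated with the partition $\cP_n\times\cP_n$ of $X\times X$.

\begin{thm}\label{thm:main}
Let $T$ be a staircase of degree $d\geq1$ such that, for some $0<\kappa<1$,
\begin{equation}\label{eq:H}
r_n\to\infty\qquad\text{and}\qquad \frac{r_{n+1}}{r_n}=1+O(n^{-\kappa}).
\end{equation}
Then, for all integers $a,b\geq1$, the product $U=T^a\times T^b$ is not loosely Bernoulli. More precisely, there exist $n$ and $\varepsilon_0>0$ such that
\[
\iint\fb^{\,n}_N(z,z')\,d\mu^2(z)\,d\mu^2(z')\geq\varepsilon_0\qquad\text{for all }N\geq1.
\]
\end{thm}

Condition \eqref{eq:H} holds for $r_n=\lfloor n^{\gamma}\rfloor+1$ with any $\gamma>0$, and for $r_n=\lfloor\exp(n^\gamma)\rfloor$ with $0<\gamma<1$. Since the square is a factor of each higher Cartesian power, we obtain the following.

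\begin{cor}
If $T$ is the classical staircase, then none of the Cartesian powers $T^{\times k}$, $k\geq2$, is loosely Bernoulli. In particular, $T\times T$ is not Kakutani equivalent to $T$.
\end{cor}

The conclusion of Theorem \ref{thm:main} does not follow from the shape of the spacers alone.

\begin{thm}\label{thm:example}
There is a staircase $T$ of degree $1$, with $r_n\to\infty$, such that $T\times T$ is loosely Bernoulli.
\end{thm}

Thus both behaviours occur among staircases. We do not obtain a criterion covering all sequences of cuts. For example, our proof does not apply to $r_n=2^n$.

\subsection{Tools, sketch of the proof and plan.}\label{sub:tools}

The proofs in \cite{Ra,KVW,KW,KdlR} use polynomial divergence of nearby orbits. For the classical staircase, the spacers typically shift two orbits by only a power of $\log N$ in time $N$. In a square, moreover, the shifts of the two coordinates can cancel. We therefore argue statistically.

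Suppose that the orbits of $(x,y)$ and $(x',y')$ under $T\times T$ are matched. At a matched time, compare the relative position of $x$ and $y$ in $\cT_m$ with that of $x'$ and $y'$. This gives a point $\theta_m$ of the circle, the \emph{mismatch} at stage $m$. It is a sum of contributions from the later stages, and each contribution depends only on the copies in which the four points lie. Expressing an ergodic sum at a random time through the digits of a tower coding is the technique used for temporal central limit theorems over rotations by Bromberg and Ulcigrai \cite{BU}. There the digits form a Markov chain. Here their joint law depends on the matching, and only an approximate martingale structure survives. The matching can influence the variances, as a controller does for the martingales studied in \cite{GPZ,AZ}. In place of a limit theorem we use a test function, in the spirit of \cite{AZ}, together with Lindeberg's telescoping argument.

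To each stage $k$ we attach a block $B_k$ of much later stages, whose contributions move $\theta_k$ by an amount of order one. We prove two inequalities. Mismatch at the stages of $B_k$ forces variance in the sum over $B_k$ (Proposition \ref{prop:var}). Variance in the sums over many blocks $B_m$ forces mismatch, on average, at the corresponding stages $m$ (Proposition \ref{prop:mis}). If the blocks are long enough, the two steps together reproduce a fixed lower bound for the variance. Independent orbits are mismatched at very late stages, so the bound descends to a block which does not depend on $N$. A good matching has no variance in that block.

Section \ref{sec:towers} defines the mismatch and decomposes it. Section \ref{sec:prob} contains the probabilistic estimates, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Theorem \ref{thm:example} is proved in Section \ref{sec:example}, which is independent of Sections \ref{sec:prob} and \ref{sec:proof}.

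\section{towers and matchings}\label{sec:towers}

In Sections \ref{sec:towers}--\ref{sec:proof} we fix $T,\kappa,a,b$ as in Theorem \ref{thm:main}. Constants $C$, implied constants and the meaning of ``large'' depend only on these data. Let $\bbT=\bbR/\bbZ$, let $\|\cdot\|$ be the distance to $0$ in $\bbT$, and put
\[
e(y):=\exp(2\pi\sqrt{-1}\,y),\qquad\psi(y):=\sin^2(\pi y).
\]

\subsection{Preliminaries on the towers.}

Let $1/H_n$ be the measure of a level of $\cT_n$, and put $w_n:=H_n-h_n$. Then $H_n=r_nH_{n-1}$ and $\mu(X\setminus\cT_n)=w_n/H_n$. The numbers $H_n$ need not be integers, but $H_n/H_m$ is an integer for $n\geq m$. Set
\[
A_n:=r_n^{d+1},\qquad\sigma_n^2:=\sum_{j=1}^nA_j^2 .
\]

\begin{lem}\label{lem:growth}
We have $\log\sigma_n=o(n)$ and
\begin{gather*}
\frac1{r_n}\leq Cn^{-\kappa},\qquad\frac{A_n^2}{\sigma_n^2}\leq Cn^{-\kappa},\qquad w_{n-1}=\frac{r_n^d}{d+1}+O(r_n^{d-1}),\\
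w_n\leq \frac{CA_n}{r_n},\qquad\frac{1+w_n+A_{n+1}}{H_n}\leq C2^{-n}.
\end{gather*}
\end{lem}

\begin{proof}
Since $r_{n+1}/r_n\to1$, both $\log A_n$ and $\log\sigma_n$ are $o(n)$. Let $j\geq n$ be the first index with $r_{j+1}\neq r_j$. Then $1/r_n=1/r_j\leq|r_{j+1}/r_j-1|\leq Cn^{-\kappa}$. By \eqref{eq:H} we also have $r_j\geq r_n/C$ for $n-n^\kappa< j\leq n$, which gives the bound on $A_n^2/\sigma_n^2$.

Adding up the measures of the spacers, we get
\[
w_{n-1}=\sum_{j\geq n}\frac{H_{n-1}}{H_j}\sum_{i<r_j}i^d .
\]
The first term is $r_n^d/(d+1)+O(r_n^{d-1})$, and the ratio of the term $j+1$ to the term $j$ is $O(1/r_j)$. This gives the formula for $w_{n-1}$, and hence the bound on $w_n$. The last inequality holds because its numerator is subexponential, while $H_n\geq r_1\cdots r_n\geq3^n/C$.
\end{proof}

For $x\in\cT_n$ let $\ell_n(x)\in\{0,\dots,h_n-1\}$ be the level containing $x$, and put $\ell_n=0$ outside $\cT_n$. For $x\in\cT_{n-1}$, the \emph{digit} $i_n(x)\in\{0,\dots,r_n-1\}$ is the number of the copy of $\cT_{n-1}$ containing $x$. Let $G$ be the Lipschitz function on $\bbT$ given by
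\[
G(u):=\frac{u-u^{d+1}}{d+1},\qquad0\leq u\leq1.
\]

\begin{lem}\label{lem:digits}
There are constants $\gamma_n$ and functions $g_n$ on $X$, with $|g_n|\leq CA_n$, such that:
\begin{enumerate}
\item $g_n$ vanishes outside $\cT_{n-1}$, it is constant on each of the $r_n$ copies of $\cT_{n-1}$, and these $r_n$ values add up to zero;
\item on $\cT_{n-1}$ we have
\[
\ell_{n-1}\equiv\ell_n+g_n+\gamma_n\pmod{H_{n-1}},\qquad g_n+\gamma_n=A_n\bigl(G(\ell_n/H_n)+O(1/r_n)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
On the copy number $i$,
\[
\ell_n=\ell_{n-1}+ih_{n-1}+\sum_{l<i}l^d=\ell_{n-1}+iH_{n-1}-g(i),\qquad g(i):=iw_{n-1}-\sum_{l<i}l^d .
\]
By Lemma \ref{lem:growth}, $g(i)=A_n(G(i/r_n)+O(1/r_n))$. Since $|g(i)|\leq CA_n\leq CH_{n-1}$, the same identity gives $\ell_n/H_n=i/r_n+O(1/r_n)$. Let $\gamma_n$ be the average of the numbers $g(i)$, and put $g_n=g(i_n)-\gamma_n$ on $\cT_{n-1}$.
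\end{proof}

Modulo $H_n$, the function $\ell_n$ almost always increases by one under $T$. Indeed,
\[
\lambda_n(x):=\dist\bigl(\ell_n(Tx)-\ell_n(x)-1,\ H_n\bbZ\bigr)
\]
is at most $w_n$ on the top level of $\cT_n$, at most $1$ outside $\cT_n$, and zero elsewhere. Therefore
\begin{equation}\label{eq:eigen}
\int\lambda_n\,d\mu\leq\frac{2w_n}{H_n},\qquad\Bigl\|\frac{\ell_n\circ T-\ell_n}{H_n}\Bigr\|\leq C2^{-n}\quad\text{everywhere}.
\end{equation}

\subsection{A matching as an isomorphism of induced maps.}\label{sub:match}

Fix $n$ and $N$, and put
\[
\varepsilon:=\iint\fb_N^{\,n}\,d\mu^2\,d\mu^2.
\]
Our aim is to bound $\varepsilon$ from below, so we may assume $\varepsilon<1$. \emph{No constant $C$ below depends on $n$ or $N$.}

For each pair of names of length $N$, choose an optimal matching. Let $Y=X^2\times X^2\times\bbZ/N\bbZ$, with the product probability measure $\nu$, and let
\[
S(z,z',t):=(Uz,Uz',t+1).
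\]
Given $\omega=(z,z',t)$ with $0\leq t<N$, consider the chosen matching of the names of $U^{-t}z$ and $U^{-t}z'$. If the position $t$ of the first name is matched with a position $t'$ of the second, we say that $\omega\in E$ and put $\Pi\omega:=S^{t'-t}\omega$. Then $\nu(E)=1-\varepsilon$.

The map $\Pi$ is injective and is piecewise a power of $S$. So it is a measure preserving bijection from $E$ onto $E':=\Pi E$. It also preserves the order along each orbit of $S$. Hence it conjugates the induced map $R:=S_E$ to the induced map $S_{E'}$. Integrals over $E$ are always taken with respect to $\nu$, without normalization.

For $\omega\in E$, let $(x^1,x^2)$ be the component $z$ of $\omega$, and let $(x^3,x^4)$ be the component $z'$ of $\Pi\omega$. Each $x^p$ sends $\nu|_E$ to a measure bounded by $\mu$. Let $n_1=n_2$ be the return time of $\omega$ to $E$, and let $n_3=n_4$ be the return time of $\Pi\omega$ to $E'$. With
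\[
\alpha:=(a,b,a,b),\qquad c:=(b,-a,-b,a),
\]
we have
\begin{equation}\label{eq:cancel}
x^p\circ R=T^{\alpha_pn_p}x^p,\qquad\sum_{p=1}^4c_p=0,\qquad\sum_{p=1}^4c_p\alpha_pn_p=0 .
\end{equation}
The sets $S^t\{\omega\in E:n_1>t\}$, $t\geq0$, are disjoint, and the same holds for $E'$. Thus, for every $F\geq0$ on $X$,
\begin{equation}\label{eq:kac}
\int_E\ \sum_{0\leq t<\alpha_pn_p}F(T^tx^p)\,d\nu\leq\alpha_p\int F\,d\mu .
\end{equation}
In particular $\int_E(n_p-1)\leq\varepsilon$. For $\eta>0$ define
\[
E_\eta:=\Bigl\{\omega\in E:\ \sum_{0\leq t<L}(n_1+n_3-2)(R^t\omega)\leq\eta L\ \text{ for all }L\geq1\Bigr\}.
\]
The maximal ergodic inequality gives
\begin{equation}\label{eq:max}
\nu(E_\eta)\geq1-\varepsilon-2\varepsilon/\eta .
\end{equation}

\subsection{The mismatch and its increments.}

On $E$ we define
\[
u_j:=\bigl(\ell_j(x^p)/H_j\bigr)_{p=1}^4\in\bbT^4,\qquad Z_j:=\sum_pc_p\ell_j(x^p),\qquad\xi_j:=\sum_pc_pg_j(x^p).
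\]
The \emph{mismatch} at stage $j$ is $\theta_j:=Z_j/H_j\in\bbT$. For $u\in\bbT^4$ put $\Gamma(u):=\sum_pc_pG(u^p)$, and let
\[
f_j:=\Gamma(u_j)^2,\qquad C_0:=\max\Gamma^2 .
\]
The points $x^1,x^3$ lie in the same atom of $\cP_n$, and so do $x^2,x^4$. Since $\ell_j$ is constant on these atoms for $j\leq n$,
\begin{equation}\label{eq:zero}
f_j=0\quad\text{on $E$, for all }j\leq n.
\end{equation}
For a function $F$ on $E$ with values in $\bbR$ or $\bbT$, we write
\[
\osc(F):=\int_E\dist(F\circ R,F)\,d\nu .
\]

\begin{prop}\label{prop:basic}
Let $W_k\subset E$ be the set where all four points $x^p$ lie in $\cT_k$.
\begin{enumerate}
\item We have $\nu(E\setminus W_k)\leq C2^{-k}$. On $W_k$, for all $j>k$,
\[
Z_{j-1}\equiv Z_j+\xi_j\pmod{H_{j-1}},\qquad\xi_j^2=A_j^2\bigl(f_j+O(1/r_j)\bigr).
\]
\item There are functions $\rho_j\geq0$ with $\int_E\rho_j\leq Cw_j/H_j$ such that
\[
\bigl\|u_j^p\circ R-u_j^p-\alpha_p/H_j\bigr\|\leq\bigl(\alpha_p(n_p-1)+\rho_j\bigr)/H_j .
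\]
\item We have $\osc(f_j)\leq C/H_j$. For $m\leq j$, the $\bbT$-valued function $Z_j/H_m$ satisfies
\[
\osc(Z_j/H_m)\leq \frac{Cw_j}{H_jH_m}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemmas \ref{lem:growth} and \ref{lem:digits}. The constants $\gamma_j$ cancel because $\sum c_p=0$.

Put $\rho_j:=\sum_p\sum_{0\leq t<\alpha_pn_p}\lambda_j(T^tx^p)$. Its integral is bounded by \eqref{eq:eigen} and \eqref{eq:kac}. Modulo $H_j$, the increment of $\ell_j(x^p)$ under $R$ differs from $\alpha_pn_p$ by at most $\rho_j$. This proves (2), and it gives the bound on $\osc(f_j)$ because $\Gamma^2$ is Lipschitz. By the last identity in \eqref{eq:cancel}, the increment of $Z_j$ is within $C\rho_j$ of $H_j\bbZ$. Since $H_j\bbZ\subset H_m\bbZ$, this completes (3).
\end{proof}

\section{estimates for sums over the stages}\label{sec:prob}

This section contains three estimates. The first shows that the $\xi_j$ behave like martingale differences. The second is a law of large numbers for the $f_j$. The third provides the test function.

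\subsection{A martingale estimate.}

The following bound applies to arbitrary coefficients $F_j$. It is useful when $F_j$ varies little during one passage through $\cT_j$.

\begin{lem}\label{lem:mart}
Let $F_j:E\to\bbR$ be finitely many measurable functions, with $|F_j|\leq M_j$ for constants $M_j$. Then
\[
\int_E\Bigl|\sum_jF_j\xi_j\Bigr|\leq C\Bigl(\sum_jM_j^2A_j^2\Bigr)^{1/2}+C\sum_jA_jh_j\osc(F_j).
\]
\end{lem}

\begin{proof}
It suffices to prove the bound with $g_j(x^p)$ in place of $\xi_j$, for each $p$. We treat $p=1$; the case $p=2$ is identical. For $p=3,4$ one first transports the $F_j$ to $E'$ by $\Pi$. This preserves integrals and turns $\osc$ into the corresponding quantity for $S_{E'}$, so the same argument applies.

Let $x$ denote the first coordinate, now on all of $Y$. If $x(\omega)\in\cT_j$, call
\[
\{S^t\omega:\ t\in\bbZ,\ 0\leq\ell_j(x(\omega))+at<h_j\}
\]
the \emph{$j$-passage} of $\omega$. Otherwise let the $j$-passage of $\omega$ be $\{\omega\}$. The $j$-passages partition $Y$ into orbit segments of at most $h_j$ points, and each $(j-1)$-passage is contained in a $j$-passage. Let $\cF_j$ be the $\sigma$-algebra of measurable unions of $j$-passages. Then $\cF_j\subset\cF_{j-1}$, and conditional expectation with respect to $\cF_j$ is averaging over $j$-passages.

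The function $g_j(x)$ is $\cF_{j-1}$-measurable. A $j$-passage through $\cT_j$ meets each copy of $\cT_{j-1}$ in $h_{j-1}/a+O(1)$ points. By Lemma \ref{lem:digits}(1), the function $\bar g_j:=\mathbb E(g_j(x)\mid\cF_j)$ therefore satisfies
\[
|\bar g_j|\leq Cr_jA_j/h_j\leq C2^{-j}A_j .
\]

On each $j$-passage, let $F_j^*$ be the value of $F_j$ at the first point of the passage which belongs to $E$. Put $F_j^*=0$ if there is no such point. Then $F_j^*$ is $\cF_j$-measurable and $|F_j^*|\leq M_j$. The points of $E$ in a passage are consecutive iterates of $R$. So the sum of $|F_j-F_j^*|$ over these points is at most $h_j$ times the sum of $|F_j\circ R-F_j|$ over them. Integrating, we get
\[
\int_E|F_j-F_j^*|\leq h_j\osc(F_j).
\]
The function $F_j^*(g_j(x)-\bar g_j)$ is $\cF_{j-1}$-measurable and has conditional expectation zero given $\cF_j$. Hence these functions are pairwise orthogonal in $L^2(Y)$, and
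\[
\int_E\Bigl|\sum_jF_jg_j(x)\Bigr|\leq C\Bigl(\sum_jM_j^2A_j^2\Bigr)^{1/2}+C\sum_j2^{-j}M_jA_j+C\sum_jA_jh_j\osc(F_j).
\]
By the Cauchy--Schwarz inequality, the middle term is bounded by a multiple of the first.
\end{proof}

\subsection{A law of large numbers.}

Let $\mathsf A_mF:=h_m^{-1}\sum_{0\leq t<h_m}F\circ R^t$.

\begin{lem}\label{lem:lln}
For any finitely many real numbers $\tau_m$,
\[
\int_E\Bigl(\sum_m\tau_m(f_m-\mathsf A_mf_m)\Bigr)^2\leq C\sum_m\tau_m^2 .
\]
\end{lem}

\begin{proof}
Put $\chi_m=f_m-\mathsf A_mf_m$. Then $|\chi_m|\leq C_0$, and $\osc(\chi_m)\leq C/H_m$ by Proposition \ref{prop:basic}(3). The adjoint $\mathsf A_m^*$ is the backward average of length $h_m$. So for $m<m'$,
\[
\Bigl|\int_E\chi_m\chi_{m'}\Bigr|=\Bigl|\int_Ef_m\,(\chi_{m'}-\mathsf A_m^*\chi_{m'})\Bigr|\leq C_0h_m\osc(\chi_{m'})\leq C2^{m-m'}.
\]
Expanding the square gives the result.
\end{proof}

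\subsection{A test function.}

In the next lemma, $s$ plays the role of time, $y$ that of a martingale on the circle, and $v$ that of its quadratic variation. What matters is that the coefficient $2$ in (2) does not depend on the time horizon $K$.

\begin{lem}\label{lem:test}
For every $K>0$ there are $q\in(0,1)$ and a smooth function $\Phi(s,v,y)$ on $[0,K]\times[0,\infty)\times\bbT$ such that:
\begin{enumerate}
\item $\Phi(0,0,y)\geq q$;
\item $\Phi(s,v,y)\leq2\psi(y)+q\exp(-v/q)$;
\item $\Phi_s+f\cdot\bigl(\Phi_v+\tfrac12\Phi_{yy}\bigr)\geq0$ for every $f\in[0,C_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda=2\pi^2C_0$, $\delta=\frac13\exp(-\Lambda K)$ and $q=\delta^3$. Put
\[
\varrho=\sqrt{\delta^2+\psi},\qquad\phi=2\delta(\varrho-\delta),\qquad\beta(s,v)=3\delta\exp(\Lambda s)-\delta\exp(-v/q),
\]
and define
\[
\Phi(s,v,y):=\phi(y)+\beta(s,v)\psi(y)+q\exp(-v/q).
\]
We have $0\leq\phi\leq\psi$ and $2\delta\leq\beta\leq3\delta\exp(\Lambda s)\leq1$. This gives (1) and (2).

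From $(\psi')^2=4\pi^2\psi(1-\psi)$ and $\psi''=2\pi^2(1-2\psi)$ we compute
\[
\tfrac12\phi''=\pi^2\delta\,\frac{\delta^2-\psi(2\delta^2+\psi)}{\varrho^3}\geq\pi^2\Bigl(\frac{\delta^3}{\varrho^3}-2\delta\Bigr),
\]
where we used $2\delta^2+\psi\leq2\varrho^2$ and $\psi\leq\varrho$. Since $\beta\geq2\delta$, it follows that
\[
\tfrac12\Phi_{yy}\geq\pi^2\delta^3/\varrho^3-2\pi^2\beta\psi .
\]
Next, $\Phi_v=\exp(-v/q)(\psi/\delta^2-1)$. This is at least $-1$, and it is negative only when $\psi<\delta^2$. In that case $\pi^2\delta^3/\varrho^3\geq\pi^22^{-3/2}>1$. Hence everywhere
\[
\Phi_v+\tfrac12\Phi_{yy}\geq-2\pi^2\beta\psi\geq-6\pi^2\delta\exp(\Lambda s)\psi=-\Phi_s/C_0 .
\]
As $\Phi_s\geq0$, this proves (3).
\end{proof}

\section{proof of the main theorem}\label{sec:proof}

We first show that mismatch at one stage produces variance at that stage. We then group the stages into blocks, prove the two inequalities described in Section \ref{sub:tools}, and combine them.

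\subsection{The variance at a single stage.}

\begin{lem}\label{lem:fourier}
There is $c_0\in(0,1]$, depending only on $a,b,d$, such that for all $u\in\bbT^4$
\[
\int_0^1\Gamma(u+t\alpha)^2\,dt\geq c_0\,\psi\Bigl(\sum_pc_pu^p\Bigr).
\]
\end{lem}

\begin{proof}
As a distribution on $\bbT$, $G''$ is the unit mass at $0$ minus the probability density $d\cdot y^{d-1}$. So for $k\neq0$ the number
\[
-4\pi^2k^2\widehat G(k)=d\int_0^1\bigl(1-e(-ky)\bigr)y^{d-1}\,dy
\]
has positive real part. In particular $\widehat G(1)$ and $\widehat G(2)$ are nonzero.

Let $I^2$ be the integral in the statement, and let $\theta=b(u^1-u^3)-a(u^2-u^4)$. We must show that $\|\theta\|\leq CI$. We have $\Gamma(u+t\alpha)=b\Gamma_1(t)-a\Gamma_2(t)$, where
\[
\Gamma_1(t)=G(u^1+at)-G(u^3+at),\qquad\Gamma_2(t)=G(u^2+bt)-G(u^4+bt).
\]

Suppose that $a<b$; the case $a>b$ is symmetric. The frequency $a$ does not occur in $\Gamma_2$, so the Fourier coefficient at $a$ gives $\|u^1-u^3\|\leq CI$. Then $|\Gamma_1|\leq CI$, and so the $L^2$ norm of $\Gamma_2$ is at most $CI$. Its Fourier coefficient at $b$ gives $\|u^2-u^4\|\leq CI$. Hence $\|\theta\|\leq CI$.

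If $a=b$, the Fourier coefficients at $a$ and $2a$ give
\[
\bigl|e(ku^1)+e(ku^4)-e(ku^2)-e(ku^3)\bigr|\leq CI,\qquad k=1,2.
\]
The identity $2e(y+y')=(e(y)+e(y'))^2-e(2y)-e(2y')$ then shows that $|e(u^1+u^4)-e(u^2+u^3)|\leq CI$. Again $\|\theta\|\leq CI$.
\end{proof}

\begin{cor}\label{cor:onestage}
There is $C_1\geq1$, depending only on $a,b,d$, such that for all $\eta>0$ and $m\geq1$,
\[
\mathsf A_mf_m\geq c_0\psi(\theta_m)-C_1\eta-C\bigl(\mathsf A_m\rho_m+2^{-m}\bigr)\qquad\text{on }E_\eta .
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:basic}(2), on $E_\eta$ and for $0\leq t<h_m$,
\[
\bigl\|u^p_m\circ R^t-u_m^p-\alpha_pt/H_m\bigr\|\leq\alpha_p\eta+\mathsf A_m\rho_m .
\]
Also $|t/H_m-t/h_m|\leq w_m/H_m\leq C2^{-m}$. Since $\Gamma^2$ is Lipschitz, $\mathsf A_mf_m$ agrees, up to the stated errors, with a Riemann sum of mesh $1/h_m\leq2^{-m}$ for $\int_0^1\Gamma(u_m+t\alpha)^2dt$. Now apply Lemma \ref{lem:fourier}.
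\end{proof}

\subsection{Blocks of stages and growth of the variance.}

We now fix
\[
K:=48/c_0,\qquad q\text{ and }\Phi\text{ as in Lemma \ref{lem:test}},\qquad\eta:=\frac q{C_1K}<1.
\]
These depend only on $a,b,d$. For large $k$ let
\[
J_k:=\max\{j:\sigma_j^2\leq KH_k^2\},\qquad B_k:=\{j:\ J_{k-1}<j\leq J_k\}.
\]
The blocks $B_k$ are disjoint. For $j\in B_k$ put $\tau_j:=A_j^2/H_k^2$, and define
\[
V_k:=\sum_{j\in B_k}\tau_jf_j .
\]
By Proposition \ref{prop:basic}(1), $V_k$ is essentially the quadratic variation of the contribution of $B_k$ to $\theta_k$.

By Lemma \ref{lem:growth} we have $\sigma_{j+1}/\sigma_j\to1$. Thus $\sigma_{J_k}^2/H_k^2\to K$, while $\sigma^2_{J_{k-1}}/H_k^2\leq K/r_k^2\to0$. Also $\tau_j\leq KA_j^2/\sigma_j^2$. Finally $J_k/k\to\infty$, because $\log\sigma_j=o(j)$ and $H_k\geq2^k$. Hence there is $k_0$, independent of $n$ and $N$, such that for $k\geq k_0$
\begin{equation}\label{eq:blocks}
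\frac K2\leq\sum_{j\in B_k}\tau_j\leq K,\qquad\tau_j\leq Cj^{-\kappa}\ \ (j\in B_k),\qquad J_{k-1}\geq8^{2/\kappa}k .
\end{equation}

From now on $k\geq k_0$. The symbol $\cE_k$ denotes a nonnegative function on $E$, which may change from line to line, such that
\[
\int_E\cE_k\leq Ck^{-\kappa/2}.
\]

\begin{prop}\label{prop:var}
On $E_\eta$ we have
\[
V_k\geq c_0\sum_{m\in B_k}\tau_m\psi(\theta_m)-q-\cE_k .
\]
\end{prop}

\begin{proof}
By \eqref{eq:blocks}, $\sum_{m\in B_k}\tau_m^2\leq Ck^{-\kappa}$. So Lemma \ref{lem:lln} gives $V_k\geq\sum_{m\in B_k}\tau_m\mathsf A_mf_m-\cE_k$. Apply Corollary \ref{cor:onestage} to each term, using $C_1\eta K=q$ and $\int_E\mathsf A_m\rho_m\leq C2^{-m}$.
\end{proof}

\subsection{From variance to mismatch.}

\begin{prop}\label{prop:mis}
On $E$ we have
\[
\sum_{m\in B_k}\tau_m\psi(\theta_m)\geq\frac q4\sum_{m\in B_k}\tau_m\ind_{\{V_m\geq q\}}-\cE_k .
\]
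\end{prop}

\begin{proof}
Both sums are bounded and $\nu(E\setminus W_k)\leq C2^{-k}$. So it is enough to prove the inequality on $W_k$.

Fix $m\in B_k$. We run through the block $B_m$ from its last stage to its first. For $J_{m-1}\leq j\leq J_m$ put
\[
s_{m,j}=\sum_{j<l\leq J_m}\tau_l,\qquad v_{m,j}=\sum_{j<l\leq J_m}\tau_lf_l,\qquad y_{m,j}=\frac{Z_j}{H_m}\in\bbT,
\]
and let $\zeta_{m,j}=(s_{m,j},v_{m,j},y_{m,j})$. These points lie in the compact set $[0,K]\times[0,C_0K]\times\bbT$.

Let $j\in B_m$. By Proposition \ref{prop:basic}(1), on $W_k$ we have
\[
\zeta_{m,j-1}=\zeta_{m,j}+(\tau_j,\ \tau_jf_j,\ \xi_j/H_m),\qquad(\xi_j/H_m)^2=\tau_j\bigl(f_j+O(1/r_j)\bigr).
\]
Taylor's formula at $\zeta_{m,j}$ and Lemma \ref{lem:test}(3) give
\begin{align*}
\Phi(\zeta_{m,j-1})-\Phi(\zeta_{m,j})&=\Phi_y\frac{\xi_j}{H_m}+\tau_j\Bigl(\Phi_s+f_j\bigl(\Phi_v+\tfrac12\Phi_{yy}\bigr)\Bigr)+O\bigl(\tau_j/r_j+\tau_j^{3/2}\bigr)\\
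&\geq\Phi_y(\zeta_{m,j})\frac{\xi_j}{H_m}-C\tau_jk^{-\kappa/2}.
\end{align*}
Sum over $j\in B_m$. At $j=J_m$ the first two coordinates of $\zeta_{m,j}$ vanish, and at $j=J_{m-1}$ the second one equals $V_m$. So parts (1) and (2) of Lemma \ref{lem:test} yield
\begin{equation}\label{eq:ito}
2\psi(y_{m,J_{m-1}})\geq q\bigl(1-\exp(-V_m/q)\bigr)+\sum_{j\in B_m}\Phi_y(\zeta_{m,j})\frac{\xi_j}{H_m}-Ck^{-\kappa/2}.
\end{equation}
The first term on the right is at least $\frac q2\ind_{\{V_m\geq q\}}$. We multiply \eqref{eq:ito} by $\tau_m$ and sum over $m\in B_k$. Two errors remain to be estimated.

\smallskip
\emph{Replacing $y_{m,J_{m-1}}$ by $\theta_m$.} On $W_k$ these two points differ by $H_m^{-1}\sum_{m<j\leq J_{m-1}}\xi_j$. By Lemma \ref{lem:mart} with constant coefficients, the $L^1$ norm of this sum is at most
\[
C\sigma_{J_{m-1}}/H_m\leq C/r_m\leq Ck^{-\kappa}.
\]
Since $\psi$ is Lipschitz, the replacement costs a term $\cE_k$.

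\smallskip
\emph{The linear terms.} They add up to $\sum_jF_j\xi_j$, where
\[
F_j:=\frac{\tau_m}{H_m}\Phi_y(\zeta_{m,j})\qquad\text{for }j\in B_m,\ m\in B_k .
\]
This is well defined because the blocks are disjoint. We apply Lemma \ref{lem:mart} with $M_j=C\tau_m/H_m$. First,
\[
\sum_jM_j^2A_j^2\leq C\sum_{m\in B_k}\tau_m^2\sum_{j\in B_m}\tau_j\leq Ck^{-\kappa}.
\]
Next, by Proposition \ref{prop:basic}(3) and Lemma \ref{lem:growth},
\[
\osc(y_{m,j})\leq\frac{CA_j}{r_jH_jH_m},\qquad\osc(v_{m,j})\leq\frac C{H_m^2}\sum_{l>j}\frac{A_l^2}{H_l}\leq\frac{CA_j^2}{r_jH_jH_m^2}.
\]
The last step holds because the ratio of consecutive terms $A_l^2/H_l$ is $O(1/r_l)$. Since $\Phi_y$ is Lipschitz and $h_j\leq H_j$, we get
\[
A_jh_j\osc(F_j)\leq C\tau_m\,\frac{\tau_j+\tau_j^{3/2}}{r_j}\leq C\tau_m\tau_jk^{-\kappa}.
\]
These numbers add up to at most $Ck^{-\kappa}$. Thus $|\sum_jF_j\xi_j|$ is a term $\cE_k$, and the proposition follows.
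\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

Let
\[
P_k:=\nu\bigl(E_\eta\cap\{V_k<q\}\bigr).
\]
We first bound $P_k$ with a constant that depends on $N$. This is the only place where the independence of the two orbits is used.

\begin{lem}\label{lem:seed}
We have $P_k\leq CNk^{-\kappa/2}$ for all $k\geq k_0$.
\end{lem}

\begin{proof}
For $\omega=(z,z',t)\in Y$, define $\theta_m^0$ like $\theta_m$, but from the four coordinates of $(z,z')$. These coordinates are independent under $\nu$. The map $\Pi$ moves a point by fewer than $N$ steps. So \eqref{eq:eigen} gives $\|\theta_m-\theta^0_m\|\leq CN2^{-m}$ on $E$.

Let $m<m'$. By independence,
\[
\Bigl|\int_Ye(\theta_m^0-\theta^0_{m'})\,d\nu\Bigr|\leq\Bigl|\int_Xe\Bigl(\frac{b\ell_m}{H_m}-\frac{b\ell_{m'}}{H_{m'}}\Bigr)d\mu\Bigr|.
\]
Let $x$ lie in the base of $\cT_m$ and let $0\leq l<h_m$. At $T^lx$, the argument of $e$ on the right equals
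\[
-\frac{b\ell_{m'}(x)}{H_{m'}}+\frac{bl}{h_m}+O\Bigl(\frac{w_m}{H_m}+\frac{H_m}{H_{m'}}\Bigr).
\]
We have $\sum_{l<h_m}e(bl/h_m)=0$ once $h_m>b$, and $\mu(X\setminus\cT_m)\leq C2^{-m}$. So the integral is $O(m^{-\kappa})$. It follows that
\[
\int_Y\Bigl|\sum_{m\in B_k}\tau_me(\theta_m^0)\Bigr|^2d\nu\leq Ck^{-\kappa}.
\]
Since $\psi=\frac12(1-\operatorname{Re}e)$, we deduce that $\sum_{m\in B_k}\tau_m\psi(\theta_m)\geq K/4-N\cE_k$ on $E$. Proposition \ref{prop:var} then gives $V_k\geq12-q-N\cE_k$ on $E_\eta$. As $q<1$, Markov's inequality completes the proof.
\end{proof}

We now remove the dependence on $N$. By Propositions \ref{prop:var} and \ref{prop:mis},
\[
V_k\geq\frac{c_0q}4\sum_{m\in B_k}\tau_m\ind_{\{V_m\geq q\}}-q-\cE_k\qquad\text{on }E_\eta .
\]
Suppose that $\sum_{m\in B_k}\tau_m\ind_{\{V_m<q\}}\leq K/4$ at a point of $E_\eta$. By \eqref{eq:blocks}, the sum in the last display is then at least $K/4$. Since $c_0K=48$, we get $V_k\geq2q-\cE_k$ at that point. Therefore, on $E_\eta$, the inequality $V_k<q$ implies
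\[
\sum_{m\in B_k}\tau_m\ind_{\{V_m<q\}}>\frac K4\qquad\text{or}\qquad\cE_k>q .
\]
Markov's inequality gives
\begin{equation}\label{eq:rec}
P_k\leq4\max_{m\in B_k}P_m+C_2k^{-\kappa/2}\qquad(k\geq k_0),
\end{equation}
with $C_2$ independent of $n$ and $N$.

Let $P^*:=\sup_{k\geq k_0}k^{\kappa/2}P_k$, which is finite by Lemma \ref{lem:seed}. For $m\in B_k$ we have $m^{-\kappa/2}\leq k^{-\kappa/2}/8$, by \eqref{eq:blocks}. So \eqref{eq:rec} gives $P^*\leq P^*/2+C_2$, that is,
\[
P_k\leq2C_2k^{-\kappa/2}\qquad\text{for all }k\geq k_0\text{ and all }n,N.
\]

Fix $k\geq k_0$ with $2C_2k^{-\kappa/2}\leq1/2$, and take $n:=J_k$. By \eqref{eq:zero}, $V_k=0$ on $E$. Hence $\nu(E_\eta)=P_k\leq1/2$. By \eqref{eq:max}, $\varepsilon(1+2/\eta)\geq1/2$. Thus $\varepsilon\geq\eta/6$ for every $N$, and \eqref{eq:LB} fails.\qed

\section{a staircase with loosely bernoulli square}\label{sec:example}

In this section $d=1$ and $U=T\times T$. We no longer assume \eqref{eq:H}, and constants $C$ are absolute. For $z=(x,y)$ and $p\in\bbZ$ write $z^p:=(x,T^py)$, and call $p$ a \emph{delay}. Put
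\[
\Psi_{k,L,D}(z):=\max_{|p|\leq D}\fb^{\,k}_L(z,z^p),\qquad F(k,L,D):=\int\Psi_{k,L,D}\,d\mu^2 .
\]

The construction has three ingredients. A long run of equal cuts makes bounded delays almost invisible in $\fb$. A run of rapidly increasing cuts extends this to larger and larger delays. Finally, one very large cut sweeps the two coordinates through all relative positions, so that two unrelated orbits can be matched up to such a delay. The idea of sweeping by unequal return times is already present in Katok's example; see \cite{Ge,GK}.

\subsection{Constant cuts.}

\begin{lem}\label{lem:plateau}
Suppose that $r_n=Q\geq3$ for all large $n$. Then $F(k,L,D)\to0$ as $L\to\infty$, for all $k$ and $D$.
\end{lem}

\begin{proof}
We omit the superscript $k$. We have $\fb_L(z,U^tz)\leq|t|/L$, and
\begin{equation}\label{eq:subadd}
(L+L')\fb_{L+L'}(z,z')\leq L\fb_L(z,z')+L'\fb_{L'}(U^Lz,U^Lz').
\end{equation}
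So the limit $\varphi(p):=\lim_L\int\fb_L(z,U^tz^p)\,d\mu^2$ exists, equals the infimum over $L$, and does not depend on $t$. In particular, for all $L$ and $n$,
\begin{equation}\label{eq:inf}
\varphi(p)\leq\int\fb_L(z,U^{h_n}z^p)\,d\mu^2 .
\end{equation}

For $x\in\cT_n$, let $s(x)$ be the number of steps which the orbit of $x$ spends outside $\cT_n$ between its current passage through $\cT_n$ and the next one. Suppose that $n$ is large and that the sequence of digits $i_{n+1}(x),i_{n+2}(x),\dots$ begins with $l$ digits $Q-1$, followed by a digit $i<Q-1$. Then $s(x)=l(Q-1)+i$. On $\cT_n$ these digits are independent, uniform, and independent of the level. So $s(x)$ is independent of the level, and its law does not depend on $n$. This law has finite variance and charges $0$ and $1$.

The point $T^{h_n+s(x)}x$ lies on the same level of $\cT_n$ as $x$. Fix $L$ and $p$, and let $n\to\infty$. With probability tending to one, $x$ and $y$ lie in $\cT_n$, further than $L+|p|+s(x)+s(y)$ from its top and bottom. Then $U^{h_n}z^p$ has the same name of length $L$ as $U^{-s(x)}z^{p+s(x)-s(y)}$. For given values of $s(x)$ and $s(y)$, this name and the name of $z$ depend only on the levels of $x$ and $y$. Hence \eqref{eq:inf} gives
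\[
\varphi(p)\leq\mathbb E\Bigl[\int\fb_L(z,z^{p+s-s'})\,d\mu^2+\frac sL\Bigr],
\]
where $s,s'$ are independent with the above law. Letting $L\to\infty$, we get $\varphi(p)\leq\mathbb E\,\varphi(p+s-s')$.

The random walk on $\bbZ$ with step $s-s'$ is irreducible and recurrent. A bounded subharmonic function of such a walk is constant, by the submartingale convergence theorem. Since $\varphi(0)=0$, we conclude that $\varphi=0$. Summing over $|p|\leq D$ proves the lemma.
\end{proof}

The next lemma turns matchings up to a delay into true matchings. For $N\geq L$ let
\[
\overline\Psi(z):=\frac LN\sum_{0\leq l<\lfloor N/L\rfloor}\Psi_{k,L,D}(U^{lL}z),\qquad\text{so that}\qquad\int\overline\Psi\,d\mu^2\leq F(k,L,D).
\]

\begin{lem}\label{lem:glue}
Let $I_1<\dots<I_M$ and $I_1'<\dots<I_M'$ be two families of disjoint intervals in $\{0,\dots,N-1\}$, with $|I_l|=|I'_l|$. Suppose that for each $l$ there is $|p_l|\leq D$ such that the name of $z'$ on $I_l'$ equals the name of $z^{p_l}$ on $I_l$. Then
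\[
\fb^{\,k}_N(z,z')\leq1-\frac1N\sum_l|I_l|+\frac{2ML}N+\overline\Psi(z).
\]
\end{lem}

\begin{proof}
Consider the intervals $[jL,(j+1)L)$ which are contained in some $I_l$. They cover all but at most $2ML$ points of $\bigcup I_l$. On each of them take an optimal matching of the names of $z$ and $z^{p_l}$, and translate its second component to $I'_l$. The union of these matchings gives the bound.
\end{proof}

\subsection{The construction.}

We choose the cuts in rounds $Q=3,4,\dots$, in such a way that
\begin{equation}\label{eq:adm}
r_{j+1}\leq h_j^{2/3}\qquad\text{for all }j\geq1.
\end{equation}
This makes the total measure finite, and it gives
\begin{equation}\label{eq:tail}
\mu(X\setminus\cT_n)\leq\sum_{j\geq n}\frac{r_{j+1}}{h_j}\leq Ch_n^{-1/3}.
\end{equation}

At the start of round $Q$, put $D=3\lceil Q^{5/3}\rceil$. Consider the staircase defined by the cuts already chosen, followed by $Q,Q,Q,\dots$. By Lemma \ref{lem:plateau}, it satisfies $F(Q,L,D)\leq1/Q$ for some $L$. We set $r_j=Q$ up to a large stage $n_0\geq Q$. We then put
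\[
r_{n+1}:=\lceil r_n^{5/3}\rceil\qquad\text{for }n_0\leq n\leq n_1,
\]
where $n_1$ is the first $n\geq n_0$ with $h_n<r_{n+1}^{9/5}$. This ends the round.

The index $n_1$ exists. Indeed, as long as $h_n\geq r_{n+1}^{9/5}$, we have $h_{n+1}\leq2r_{n+1}h_n$. So passing from $n$ to $n+1$ multiplies $h_n/r_{n+1}^{9/5}$ by at most $2r_{n+1}^{-1/5}$, which tends to zero. If $n_0$ is large, then $n_1>n_0$. In that case $h_{n_1}\geq r_{n_1}h_{n_1-1}\geq r_{n_1}^{14/5}$, and so $r_{n_1+1}\leq2h_{n_1}^{25/42}\leq h_{n_1}^{2/3}$. At the other stages \eqref{eq:adm} is immediate.

If $x$ and $y$ lie in $\cT_{n_0}$, further than $L+D$ from its top and bottom, then $\Psi_{Q,L,D}(x,y)$ depends only on their levels. By \eqref{eq:tail}, we can therefore take $n_0$ so large that $F(Q,L,D)\leq2/Q$ for \emph{every} continuation of $r_1,\dots,r_{n_0}$ satisfying \eqref{eq:adm}. We also require $L\leq h_{n_0}Q^{-1/10}$.

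Let $T$ be the resulting staircase. All cuts of round $Q$ are at least $Q$, so $r_n\to\infty$. Within round $Q$ we put
\[
L_{n_0}:=L,\qquad L_n:=\lfloor h_nr_n^{-1/10}\rfloor\quad(n_0<n\leq n_1+1),\qquad F_n:=F(Q,L_n,3r_{n+1})\quad(n_0\leq n\leq n_1).
\]
Thus $F_{n_0}\leq2/Q$.

\subsection{Increasing cuts.}

\begin{lem}\label{lem:cascade}
If $Q$ is large and $n_0\leq n<n_1$, then $F_{n+1}\leq F_n+Cr_n^{-1/10}$. Consequently $F_{n_1}\leq CQ^{-1/10}$.
\end{lem}

\begin{proof}
Write $r=r_{n+1}$, $h=h_n$ and $N=L_{n+1}$. Then $h\geq r^{9/5}$ and $\frac12r^{9/10}h\leq N\leq2r^{9/10}h$. The copy number $i$ of $\cT_n$ begins at the level $\beta(i):=ih+i(i-1)/2$ of $\cT_{n+1}$.

By \eqref{eq:tail}, outside a set of $z=(x,y)$ of measure $Cr^{-1/10}$, both points lie in $\cT_n$ and their digits $i=i_{n+1}(x)$, $j=i_{n+1}(y)$ satisfy
\[
5r^{9/10}\leq i,j\leq r-5r^{9/10},\qquad|j-i|\geq r^{9/10}.
\]
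Fix such a $z$, and a delay $|p|\leq3r_{n+2}\leq6r^{5/3}$. Let $m$ be an integer nearest to $p/(j-i)$. Then $|m|\leq7r^{23/30}$ and $|p-m(j-i)|\leq r/2$.

For $0\leq t<N$, neither orbit reaches the top of $\cT_{n+1}$. When $T^tx$ and $T^ty$ both lie in $\cT_n$, let $i(t)$ and $j(t)$ be their digits. Both $i(t)-i$ and $j(t)-j$ lie between $t/(h+r)-1$ and $t/h+1$. So they differ by at most $2+Nr/h^2\leq4r^{1/10}$. Put
\[
p(t):=p-m\bigl(j(t)-i(t)\bigr),\qquad t':=t+\beta(i(t)+m)-\beta(i(t)).
\]
For large $Q$ we have $|p(t)|\leq r/2+28r^{26/30}\leq r$, and $i(t)+m$ and $j(t)+m$ lie in $\{0,\dots,r-1\}$.

The point $T^{t'}x$ lies $m$ copies above $T^tx$, on the same level of $\cT_n$. Hence $t\mapsto t'$ is increasing, and $|t'-t|\leq2|m|h$. The identity
\[
\beta(j+m)-\beta(j)-\beta(i+m)+\beta(i)=m(j-i),
\]
applied to $i(t)$ and $j(t)$, shows that $T^{t'+p}y$ lies on the level $\beta(j(t)+m)+\ell_n(T^ty)+p(t)$ of $\cT_{n+1}$. Suppose that $r\leq\ell_n(T^ty)<h-r$. Then $T^{t'+p}y$ and $T^{t+p(t)}y$ lie on the same level of $\cT_n$. So the symbol of $z^p$ at time $t'$ equals the symbol of $z^{p(t)}$ at time $t$.

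Keep the times $t$ for which both points lie in $\cT_n$, $r\leq\ell_n(T^ty)<h-r$ and $0\leq t'<N$. They form at most $CN/h$ intervals, on each of which $t'-t$ and $p(t)$ are constant. The number of discarded times is at most $C(rN/h+|m|h)\leq CNr^{-2/15}$. Lemma \ref{lem:glue}, with the parameters $(Q,L_n,3r)$, gives
\[
\fb_N^{\,Q}(z,z^p)\leq Cr^{-2/15}+CL_n/h+\overline\Psi(z).
\]
The right side does not depend on $p$, and $L_n/h\leq r_n^{-1/10}$. Taking the maximum over $p$ and integrating proves the first claim. The second follows by summing over $n$.
\end{proof}

\subsection{The last cut of a round.}

Now let $n=n_1$, $r=r_{n+1}$, $h=h_n$ and $N=L_{n+1}$, so that $r^{3/2}\leq h<r^{9/5}$. Let $\overline\Psi$ correspond to the parameters $(Q,L_n,3r)$. Fix $0<\epsilon<1/10$. Let $\Omega_Q$ be the set of $z=(x,y)\in\cT_n\times\cT_n$ whose digits $i=i_{n+1}(x)$, $j=i_{n+1}(y)$ satisfy
\[
i\leq r/4,\qquad r/2\leq j-i\leq(1/2+\epsilon)r .
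\]
Its measure tends to $\epsilon/4$ as $Q\to\infty$.

\begin{lem}\label{lem:sweep}
If $Q$ is large in terms of $\epsilon$, then $\fb_N^{\,Q}(z,z')\leq7\epsilon+\overline\Psi(z)$ for all $z,z'\in\Omega_Q$.
\end{lem}

\begin{proof}
The symbol $o(\cdot)$ refers to $Q\to\infty$ and is uniform in $z,z'$. During the time interval $[0,N]$ the digits grow by $O(r^{9/10})$. So the orbit of $x$ visits the base of $\cT_n$ at intervals $h+i+o(r)$, and the orbit of $y$ at intervals $h+j+o(r)$.

Let $t_0<\dots<t_M$ be the visits of the orbit of $x$ to the base during $[0,N-h]$. Then $M=(1+o(1))N/h$. Let $\chi$ be an increasing function which takes consecutive integer values at the visits of the orbit of $y$ to the base, and is affine between them. Its slopes on $[0,N]$ lie in $[1/(h+r),1/h]$. The numbers $\vartheta_l:=l-\chi(t_l)$ satisfy
\[
\vartheta_{l+1}-\vartheta_l=\frac{j-i+o(r)}h\in\Bigl[\bigl(\tfrac12-\epsilon\bigr)\frac rh,\ \bigl(\tfrac12+2\epsilon\bigr)\frac rh\Bigr].
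\]
Define $t'_l$, $\chi'$ and $\vartheta'_l$ in the same way from $z'$. After adding an integer to $\chi'$, we may assume that $|\vartheta_0-\vartheta_0'|\leq1$.

Since $h<r^{9/5}$, we have $Mr/h\to\infty$. So the intersection of the intervals spanned by the two sequences contains $(1-6\epsilon-o(1))M$ disjoint half-open intervals of length $(\frac12+2\epsilon)r/h$. Each of these contains some $\vartheta_l$ and some $\vartheta'_{l'}$. Choose one such pair $(l,l')$ in each interval. The chosen pairs are increasing in both coordinates.

For a chosen pair, $\chi(t_l)-\chi'(t'_{l'})$ is within $r/h$ of an integer. Let $0\leq t<h$. Then $\chi(t_l+t)-\chi'(t'_{l'}+t)$ is within $2r/h$ of an integer, and both $T^{t_l+t}x$ and $T^{t'_{l'}+t}x'$ lie on the level $t$ of $\cT_n$. Keep those $t$ for which the fractional part $\{\chi(t_l+t)\}$ lies in $[4r/h,1-4r/h]$. They form at most two intervals and omit $O(r)$ values.

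The time elapsed since the last visit of the orbit of $y$ to the base lies between $\{\chi\}h$ and $\{\chi\}h+r$, and similarly for $y'$. So, for the kept values of $t$, both $T^{t_l+t}y$ and $T^{t'_{l'}+t}y'$ lie in $\cT_n$, on levels differing by at most $3r$. This difference is constant on each of the two intervals.

Lemma \ref{lem:glue} therefore applies to $O(M)$ intervals of total length at least $(1-6\epsilon-o(1))N$. Since $ML_n/N=o(1)$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}.}

The last step passes from a set of positive measure to almost all pairs, as in the criterion of Katok and Sataev \cite{KS}. Here it follows directly from weak mixing, which we check first.

The map $T$ is ergodic because it has rank one. Let $g\circ T=\lambda g$ with $|g|=1$, and let $\tilde g_n$ be the conditional expectation of $g$ given $\cP_n$. A point $x$ in the copy $i<r_{n+1}-1$ of $\cT_n$ returns to its level after $h_n+i$ steps. Thus
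\[
|\lambda^{h_n+i}-1|\leq|g-\tilde g_n|(x)+|g-\tilde g_n|(T^{h_n+i}x).
\]
Since $\tilde g_n\to g$ in $L^1$, the average over $i$ of the left side tends to zero. Comparing consecutive values of $i$ gives $\lambda=1$. So $T$ is weakly mixing, and $U\times U$ is ergodic.

Fix $k$. By \eqref{eq:subadd} and Kingman's subadditive ergodic theorem, $\fb^{\,k}_N$ converges almost everywhere to a constant. Fix $\epsilon$, and let $Q\geq k$ be large. By Lemma \ref{lem:cascade}, $\int\overline\Psi\leq F_{n_1}\leq CQ^{-1/10}$. So the pairs $(z,z')\in\Omega_Q\times\Omega_Q$ with $\overline\Psi(z)\leq\epsilon$ form a set of measure at least $\epsilon^2/20$. For these pairs and $N=L_{n_1+1}$, Lemma \ref{lem:sweep} gives
\[
\fb_N^{\,k}(z,z')\leq\fb_N^{\,Q}(z,z')\leq8\epsilon .
\]
As $Q\to\infty$ we have $N\to\infty$, so the limiting constant is at most $8\epsilon$. Since $\epsilon$ is arbitrary, it is zero.

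Thus \eqref{eq:LB} holds for each partition $\cP_k\times\cP_k$. Every finite partition of $X\times X$ can be made coarser than some $\cP_k\times\cP_k$ by changing it on a set of arbitrarily small measure $\delta$. Such a change alters the integral in \eqref{eq:LB} by at most $2\delta$. So \eqref{eq:LB} holds for all finite partitions, and $T\times T$ is loosely Bernoulli.\qed

\end{document}
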